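\documentclass[11pt]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of nonuniqueness of infinity ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hynd, Smart and Yu that the principal $\infty$-eigenvalue of a dumbbell is not simple. The proof applies Perron's method below one explicit supersolution and needs no estimates for the $p$-Laplacian. It works whenever the tube is narrower than the balls, and it produces a continuum of ground states.
\end{abstract}

\section{Introduction}

Given a bounded domain $\Omega\subset\Rset^n$, put $d(x)=\operatorname{dist}(x,\partial\Omega)$. The number $\lambda_\infty(\Omega)=1/\max_{\Omega}d$ is the principal $\infty$-eigenvalue of $\Omega$. An {\it infinity ground state} is a function $u\in C(\bar\Omega)$, positive in $\Omega$, which solves
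\begin{equation}\label{eq}
\begin{cases}
\max\left\{\lambda_\infty-\dfrac{|Du|}{u},\ \Delta_\infty u\right\}=0 & \text{in $\Omega$}\\[2mm]
u=0 & \text{on $\partial\Omega$}
\end{cases}
\end{equation}
in the viscosity sense, where $\Delta_\infty u=u_{x_i}u_{x_j}u_{x_ix_j}$. Juutinen, Lindqvist and Manfredi \cite{JLM} obtained such functions as uniform limits, along sequences $p\to\infty$, of the positive first Dirichlet eigenfunctions $u_p$ of the $p$-Laplacian with $\|u_p\|_{L^p(\Omega)}=1$. Ground states that arise in this way are called {\it variational}.

The eigenvalue $\lambda_\infty$ is {\it simple} if any two ground states are proportional. Yu \cite{Yu} proved simplicity when $d$ is itself a ground state. Hynd, Smart and Yu \cite{HSY} showed that it fails for the planar dumbbell
$$
D_0=B_1(-5e_1)\cup\big((-5,5)\times(-\delta,\delta)\big)\cup B_1(5e_1),\qquad e_1=(1,0),
$$
where $B_r(x)$ is the open ball of radius $r$ about $x$. More precisely, they found $\delta_0>0$ such that for $\delta\le\delta_0$ there is a nonvariational ground state with $u(5,0)=1$ and $u(-5,0)\le\frac12$. We prove their theorem in the following stronger form.

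\begin{theo}\label{main}
Let $0<\delta<1$. For every $t\in[\delta,1]$, the dumbbell $D_0$ has an infinity ground state $u$ with
$$
u(5,0)=1\qquad\text{and}\qquad u(-5,0)=t.
$$
If $t<1$, then $u$ is not variational. Moreover, $\lambda_\infty(D_0)$ is not simple.
\end{theo}

The choice $t=\delta$ gives the theorem of \cite{HSY} with $\delta_0=\frac12$.

The proof in \cite{HSY} shrinks one of the balls, establishes integral gradient bounds for $u_p$ in the tube, compares Rayleigh quotients, and then passes to two successive limits. We work with \eqref{eq} on $D_0$ throughout. The idea is that both $d$ and the roof function $t(1-|x_2|)$ are supersolutions. In the tube the roof lies above $d$, because
\begin{equation}\label{tube}
\delta-|x_2|\le t(1-|x_2|)\qquad\text{for $\delta\le t\le1$}.
\end{equation}
We can therefore cut $d$ down by the roof in the left ball and leave it unchanged elsewhere. The result is a supersolution with the values $t$ and $1$ at the two centers (Lemma \ref{barrier}). The least supersolution with these values is a ground state (Lemma \ref{perron}).

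The second step is Perron's method, due to Ishii \cite{I} in the viscosity setting; see also \cite[Section 4]{CIL}. The closest earlier work is that of Liu and Mitsuishi \cite{LM}. They construct ground states in geodesic spaces as infima of supersolutions equal to $1$ on a compact subset of $\{d=\max d\}$, and they use this to give an example of nonuniqueness on a finite metric graph. Lemma \ref{perron} is a variant of their construction, and Lemma \ref{cone} is the standard comparison with cones (see \cite{CEG,B}). We prove both in full. Our contribution is the barrier of Lemma \ref{barrier}, which lets this method reach the Euclidean dumbbell. The only result we use without proof is the simplicity of the first eigenvalue of the $p$-Laplacian, and it serves only to show that $u$ is not variational.

\section{Proof}

From now on $\Omega=D_0$ and $0<\delta<1$. Since $D_0$ lies in the strip $\{|x_2|<1\}$ and contains $B_1(\pm5e_1)$, we have $d\le1$ and $d(\pm5e_1)=1$. Thus $\lambda_\infty=1$.

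A function $\phi$ {\it touches $v$ from below at $y$} if $\phi$ is $C^2$ near $y$, $\phi(y)=v(y)$, and $\phi\le v$ near $y$. Touching from above is defined in the same way. We call $v\in C(\bar D_0)$ a {\it supersolution} if
\begin{equation}\label{super}
|D\phi(y)|\ge v(y)\quad\text{and}\quad\Delta_\infty\phi(y)\le0
\end{equation}
whenever $\phi$ touches $v$ from below at $y\in D_0$. A ground state is then a supersolution $u$, positive in $D_0$ and zero on $\partial D_0$, such that no $\phi$ touching $u$ from above at a point $y\in D_0$ satisfies
\begin{equation}\label{bad}
|D\phi(y)|>u(y)\quad\text{and}\quad\Delta_\infty\phi(y)<0.
\end{equation}
We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If some $\psi$ touches $v$ from {\it above} at $y$ and satisfies \eqref{super}, then every $\phi$ touching $v$ from below at $y$ satisfies \eqref{super}.
\end{itemize}
Indeed, $\psi-\phi$ has a local minimum at $y$, so $D\phi(y)=D\psi(y)$ and $D^2\phi(y)\le D^2\psi(y)$.

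We begin with the barrier.

\begin{lem}\label{barrier}
For $t\in[\delta,1]$ and $x\in\bar D_0$, let
$$
w(x)=\begin{cases}
\min\{d(x),\ t(1-|x_2|)\} & \text{if $x_1<0$}\\
d(x) & \text{if $x_1\ge0$}.
\end{cases}
$$
Then $w$ is a supersolution, $0\le w\le d$, $w(5e_1)=1$ and $w(-5e_1)=t$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (4.046,0.3) -- (-4.046,0.3) arc (17.46:342.54:1) -- (4.046,-0.3) arc (-162.54:162.54:1);
\draw[dashed] (0,-1) -- (0,1);
\fill (-5,0) circle (0.06);
\fill (5,0) circle (0.06);
\draw (-5,0.4) node {$w=t$};
\draw (5,0.4) node {$w=1$};
\draw (-3,-1.4) node {$w=\min\{d,\ t(1-|x_2|)\}$};
\draw (3,-1.4) node {$w=d$};
\end{tikzpicture}
\caption{The barrier on $D_0$. The two formulas agree for $|x_1|<4$.}
\end{figure}

\noindent Proof: For $|x_1|<4$ we have $d(x)=\delta-|x_2|$, so $w=d$ there by \eqref{tube}. Hence $w$ is continuous. The bounds and the values at $\pm5e_1$ are immediate.

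Fix $y\in D_0$. If $w(y)=d(y)$, let $\psi(x)=|x-z|$, where $z\in\partial D_0$ is a nearest point to $y$. Otherwise $y_1<0$ and $w(y)=t(1-|y_2|)$, and we let $\psi(x)=t(1\pm x_2)$, with the sign chosen so that $\psi(y)=w(y)$. In both cases $\psi$ touches $w$ from above at $y$. Near $y$, the length $|D\psi|$ is constant, so $\Delta_\infty\psi=\frac12 D\psi\cdot D|D\psi|^2=0$. This constant is $1\ge w(y)$ in the first case and $t\ge w(y)$ in the second. By $(*)$, $w$ is a supersolution. \qed

The next estimate supplies continuity and positivity in Perron's method.

\begin{lem}\label{cone}
Let $v$ be a supersolution with $0\le v\le d$. Then
\begin{equation}\label{coneineq}
v(x)\ge v(y)\left(1-\frac{|x-y|}{d(y)}\right)\qquad\text{for $x\in\bar D_0$, $y\in D_0$}.
\end{equation}
Consequently $v$ is $1$-Lipschitz, and either $v\equiv0$ or $v>0$ in $D_0$.
\end{lem}

\noindent Proof: We may assume $v(y)>0$. For $0<\alpha<1$, let
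$$
\phi(x)=v(y)\left(1-\frac{|x-y|^\alpha}{d(y)^\alpha}\right).
$$
In terms of $r=|x-y|$, we have $\Delta_\infty\phi=\phi_r^2\phi_{rr}>0$ for $x\ne y$. By \eqref{super}, $v-\phi$ has no local minimum in $D_0\setminus\{y\}$. Since $v-\phi\ge0$ at $y$ and on $\partial D_0$, it follows that $v\ge\phi$ in $\bar D_0$. Sending $\alpha\to1$ gives \eqref{coneineq}.

As $v(y)\le d(y)$, we get $v(y)-v(x)\le|x-y|$, so $v$ is $1$-Lipschitz. Also, if $x\in D_0$ is a limit of points $y$ with $v(y)>0$, then eventually $|x-y|<d(y)$, and \eqref{coneineq} gives $v(x)>0$. Thus $\{v>0\}$ is both open and closed in the connected set $D_0$. \qed

\begin{lem}\label{perron}
Let $w$ be a supersolution with $0\le w\le d$ and $w(5e_1)>0$. Then $D_0$ has an infinity ground state that agrees with $w$ at $\pm5e_1$.
\end{lem}

\noindent Proof: Let $\mathcal S$ be the set of supersolutions $v$ such that $0\le v\le d$ and $v=w$ at $\pm5e_1$. It contains $w$. Define
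$$
u(x)=\inf_{v\in\mathcal S}v(x).
$$
By Lemma \ref{cone}, $u$ is $1$-Lipschitz. Clearly $0\le u\le d$, and $u=w$ at $\pm5e_1$.

We first check that $u$ is a supersolution. Let $\phi$ touch $u$ from below at $y\in D_0$. After subtracting $|x-y|^4$ from $\phi$, we may assume that $u-\phi\ge|x-y|^4$ on a ball $\bar B_r(y)\subset D_0$. Choose $v_k\in\mathcal S$ with $v_k(y)\to u(y)$, and let $y_k$ minimize $v_k-\phi$ over $\bar B_r(y)$. Then
$$
|y_k-y|^4\le(v_k-\phi)(y_k)\le v_k(y)-u(y)\to0.
$$
For large $k$ the point $y_k$ is therefore interior, so $|D\phi(y_k)|\ge v_k(y_k)\ge u(y_k)$ and $\Delta_\infty\phi(y_k)\le0$. In the limit we obtain \eqref{super}. Hence Lemma \ref{cone} applies to $u$, and in particular $u>0$ in $D_0$.

Now suppose that $\phi$ touches $u$ from above at $y\in D_0$ and satisfies \eqref{bad}. By \eqref{coneineq},
$$
\phi(x)-\phi(y)\ge-\frac{u(y)}{d(y)}|x-y|\qquad\text{near $y$},
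$$
so $|D\phi(y)|\le u(y)/d(y)$. Together with \eqref{bad} this forces $d(y)<1$, and thus $y\ne\pm5e_1$. After adding $|x-y|^4$ to $\phi$, we can choose $B=B_r(y)$ with $\bar B\subset D_0\setminus\{\pm5e_1\}$ such that
$$
\phi\ge u+|x-y|^4,\qquad|D\phi|>\phi,\qquad\Delta_\infty\phi<0\qquad\text{on $\bar B$}.
$$
Take $0<\epsilon<\min\{r^4,\min_{\bar B}u\}$ and set
$$
v=\min\{u,\ \phi-\epsilon\}\quad\text{in $B$},\qquad v=u\quad\text{in $\bar D_0\setminus B$}.
$$
Since $\phi-\epsilon$ is positive on $\bar B$ and exceeds $u$ on $\partial B$, the function $v$ is continuous and $0\le v\le u$. It is also a supersolution. Indeed, at a point where $v=u$, any function touching $v$ from below also touches $u$ from below. At a point where $v<u$, we apply $(*)$ with $\psi=\phi-\epsilon$. As $v=u$ at $\pm5e_1$, we conclude that $v\in\mathcal S$. But $v(y)=u(y)-\epsilon$, contrary to the definition of $u$. So $u$ is a ground state. \qed

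\noindent{\bf Proof of Theorem \ref{main}}: For each $t\in[\delta,1]$, Lemmas \ref{barrier} and \ref{perron} give a ground state $u$ with $u(5,0)=1$ and $u(-5,0)=t$. Different values of $t$ give ground states that are not proportional, so $\lambda_\infty(D_0)$ is not simple.

On any bounded domain and for any $1<p<\infty$, the first Dirichlet eigenfunction of the $p$-Laplacian is unique up to a constant factor \cite{L}. Since $D_0$ is invariant under $x_1\mapsto-x_1$, every $u_p$ is even in $x_1$, and so is every variational ground state. If $t<1$, then $u$ is not even in $x_1$, and hence it is not variational. \qed

\end{document}
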